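# On quotients by $C(K)$-spaces and the Lindenstrauss–Pełczyński theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every operator from a subspace of $c_0$ into $\ell_\infty/C[0,1]$ extends to $c_0$. The same holds for the quotient of any injective space by any $C(K)$-space. This answers a question of Castillo, Moreno and Suárez. The result is sharp in three directions: the injective space cannot be replaced by a $C(K)$-space, the subspace cannot be replaced by a Lindenstrauss space, and $\ell_\infty/C[0,1]$ is not separably injective. We also answer their question about subspaces of $c_0(\Gamma)$.

## 1. Introduction and Preliminaries

Lindenstrauss and Pełczyński [13] proved that operators from subspaces of $c_0$ into $C(K)$-spaces extend to $c_0$. They observed that the range may also be a Lindenstrauss space, that is, an isometric predual of $L_1$. For $C(K)$ ranges, Johnson and Zippin [10] replaced $c_0$ by $c_0(\Gamma)$.

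Following Castillo, Moreno and Suárez [6], we call $E$ an *$\mathscr{LP}$ space* if every operator from a subspace of $c_0$ into $E$ extends to $c_0$. It is shown in [6] that $\mathscr{LP}$ spaces are $\mathcal L_\infty$-spaces and that the converse fails. That paper also asserts that $\mathscr{LP}$ is a 3-space property. This is false: the same authors disproved it in [7], where they also found $\mathcal L_\infty$-spaces without copies of $\ell_1$ that are not $\mathscr{LP}$.

For quotients, [6] proves that an $\mathscr{LP}$ space modulo a separably injective subspace is $\mathscr{LP}$. By Zippin's theorem [16], the only infinite-dimensional separable subspace this covers is $c_0$. The following problems are posed in [6] (we use the numbering of the 2005 preprint).

1. Does the class $\mathscr{LP}$ contain the quotient of any two of its members?
2. Does it contain $\ell_\infty/C[0,1]$? Does it contain every $\mathcal L_\infty$ quotient of $C[0,1]$?
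3. Do operators from subspaces of $c_0(\Gamma)$ into $\mathscr{LP}$ spaces extend to $c_0(\Gamma)$?

By a remark in [6], a negative answer to the first is implicit in [7]. We know of no earlier solution to the others. Our main result is the following.

**Theorem 1.** *Let $Y$ be isomorphic to a complemented subspace of a $C(K)$-space, and let $I$ be an injective space containing $Y$. Then $I/Y$ is an $\mathscr{LP}$ space. In particular, $\ell_\infty/C[0,1]$ is an $\mathscr{LP}$ space.*

One would like to weaken the hypothesis on $I$, weaken the one on $Y$, or strengthen the conclusion. The natural attempts all fail.

**Theorem 2.**

(a) *There are a countable compact space $L$ and a closed subalgebra $\mathcal A\subset C(L)$, with $\mathcal A\simeq C(L)\simeq C(\omega^\omega)$, such that $C(L)/\mathcal A$ is an $\mathcal L_\infty$-space but not an $\mathscr{LP}$ space.*

(b) *There is a separable Lindenstrauss space $E\subset\ell_\infty$ such that $\ell_\infty/E$ is not an $\mathscr{LP}$ space.*

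(c) *If $Y$ contains a complemented copy of $C(\omega^\omega)$ and $I\supset Y$ is injective, then $I/Y$ is neither separably injective nor isomorphic to a complemented subspace of a $C(K)$-space.*

Part (a) answers the second half of Problem 2 in the negative. Part (c) shows that Theorem 1 does not follow from Sobczyk-type results or directly from the theorem for $C(K)$ ranges.

Section 2 contains the main tool, an approximation procedure in $\ell_1$-sums that uses no information about the future. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. Section 5 answers Problem 3.

Scalars are real. We write $\operatorname{Ext}(Z,Y)$ for the space of exact sequences $0\to Y\to X\to Z\to0$ modulo equivalence. We use the following known facts.

- **(F1)** Every subspace $H$ of $c_0$ has a subspace $H_0$ such that $H_0$ and $H/H_0$ are isomorphic to $c_0$-sums of finite-dimensional spaces ([9]; see [15, 1.g.2 and 2.d.1]).
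- **(F2)** If $Y\subset X$ and $Y$ is an $\mathcal L_\infty$-space, there is $c$ such that every operator $T$ from a finite-dimensional space into $X/Y$ lifts to $X$ with norm at most $c\|T\|$ (see [11]). If $X$ is also $\mathcal L_\infty$, so is $X/Y$ [14].
- **(F3)** Separable injectivity passes to twisted sums and to quotients of two such spaces, and $c_0(\Gamma)$ has it [1].
- **(F4)** If $K$ is a countable compact space whose $\omega$-th derived set is a singleton, then $C(K)\simeq C(\omega^\omega)$ [3].

## 2. On online approximation in $\ell_1$-sums

Let $X_1,X_2,\dots$ be finite-dimensional normed spaces. For a vector $x=(x(i))$ with $x(i)\in X_i$, put
$$\|x\|_{(p,k]}=\sum_{p<i\le k}\|x(i)\|,\qquad \|x\|_k=\|x\|_{(0,k]}.$$
A sequence $(x_n)$ with $x_n\in X_1\oplus\dots\oplus X_n$ is *coherent* if $\|x_n-x_k\|_k\le1$ whenever $k\le n$.

**Proposition 2.1.** *There is a rule that assigns to each finite coherent sequence $x_1,\dots,x_n$ a vector $z_n\in X_1\oplus\dots\oplus X_n$, such that along every coherent sequence and for all $n,k$,*
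$$\|x_n-z_n\|_n\le26,\qquad \sum_{l>k}\|z_l-z_{l-1}\|_k\le228 .$$

The difficulty is that $z_n$ may not depend on later terms. In this respect the problem resembles convex body chasing [8]. At each stage we move a final block of coordinates to a Chebyshev centre, and we charge the error in the remaining coordinates at a small rate.

*Proof.* Put $a=1/26$.

**Step 1: the rule.** Stage $n$ produces an integer $0\le p_n<n$, a number $R_n$ and the vector $z_n$. For $1\le i\le n$, let $r_n(i)=R_s$, where $s\le n$ is the last stage with $p_s<i$.

At stage $n$ define, for $0\le p<n$,
$$\Lambda_n(p)=\min_w\max_{p<l\le n}\Big(a\|x_l-z_{n-1}\|_p+\|x_l-w\|_{(p,l]}\Big).$$
Let $p_n$ be the largest $p$ such that $p=0$ or $\Lambda_n(p)\le r_{n-1}(p)$, and put $R_n=\Lambda_n(p_n)$. Let $z_n$ agree with $z_{n-1}$ on $(0,p_n]$, and on $(p_n,n]$ with a minimizer $w$ chosen by a fixed rule.

Taking $w=x_n$ gives $\Lambda_n(0)\le1$, so $R_n\le1$ by induction. Therefore
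$$a\|x_l-z_n\|_{p_n}+\|x_l-z_n\|_{(p_n,l]}\le R_n\le1\qquad(p_n<l\le n).\tag{1}$$
The case $l=n$ is the first assertion.

**Step 2: two estimates.** Fix $k\le N$. Let $k=n_0<\dots<n_m$ be the stages $n\in[k,N]$ with $p_n<k$. No other stage in this range changes the first $k$ coordinates. Write
$$u_t=z_{n_t},\quad q_t=p_{n_t},\quad \rho_t=R_{n_t},\quad \mu_t=\|u_t-u_{t-1}\|_k,\quad V=\sum_{t=1}^m\mu_t .$$
We must prove $V\le228$. Define
$$\lambda_t=\min_v\max_{k\le l\le n_t}\Big(a\|x_l-u_t\|_k+\|x_l-v\|_{(k,l]}\Big),\qquad \gamma_t=\rho_t-\lambda_t .$$
By (1), $\gamma_t\ge0$. For $t\ge1$, the value $p=k$ was rejected at stage $n_t$, so
$$\rho_{t-1}=r_{n_t-1}(k)<\Lambda_{n_t}(k)\le\lambda_t+a\mu_t .$$
Thus $0\le\gamma_t\le\rho_t-\rho_{t-1}+a\mu_t$. Since $\gamma_0\le\rho_0$, we obtain
$$\rho_{t-1}-\rho_t\le a\mu_t,\qquad \sum_{t=0}^m\gamma_t\le1+aV.\tag{2}$$

Next, if $s<t$ and $q=\max(q_s,q_t)$, then
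$$(1-2a)\|u_t-u_s\|_{(q,k]}\le2\gamma_s+\rho_t-\rho_s+a\|u_t-u_s\|_q.\tag{3}$$
To see this, let $k\le l\le n_s$. By (1),
$$a\|x_l-u_j\|_q+\|x_l-u_j\|_{(q,k]}+\|x_l-u_j\|_{(k,l]}\le\rho_j\qquad(j=s,t).$$
Add these two inequalities. For the first terms use $\|x_l-u_t\|_q\ge\|x_l-u_s\|_q-\|u_t-u_s\|_q$. For the middle terms use $\alpha+\beta\ge2a\alpha+(1-2a)(\alpha+\beta)$ and the triangle inequality. With $v=(u_s+u_t)/2$ on $(k,n_s]$, this gives
$$2\Big(a\|x_l-u_s\|_k+\|x_l-v\|_{(k,l]}\Big)+(1-2a)\|u_t-u_s\|_{(q,k]}\le\rho_s+\rho_t+a\|u_t-u_s\|_q .$$
The maximum over $l$ of the first term is at least $2\lambda_s=2\rho_s-2\gamma_s$, which proves (3).

**Step 3: a forest.** The *parent* of $t$ is the last $s<t$ with $q_s<q_t$. If there is none, $t$ is a *root*. A *family* $t_1<\dots<t_h$ is either the set of all children of some $s$ or the set of all roots. Its *base* is $b=u_s$ in the first case and $b=u_0$ in the second.

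The definitions give the following.

- In a family, $q_{t_1}\ge\dots\ge q_{t_h}$, and $u_{t_i}=b$ on $(0,q_{t_i}]$.
- If $s$ has children, the first is $s+1$.
- If $t$ is a child of $s$, then $\rho_t\le r_{n_t-1}(q_t)=\rho_s$.

Let $D$ be the $\|\cdot\|_k$-length of the closed polygon $b,u_{t_1},\dots,u_{t_h},b$. The index $s$ together with its descendants forms an interval $[s,e(s)]$, and the children of $s$ satisfy $t_{i+1}=e(t_i)+1$.

By the triangle inequality, the closed polygon $u_s,u_{s+1},\dots,u_{e(s)},u_s$ is no longer than $D$ plus the lengths of the analogous polygons for the children of $s$. Induction, followed by the same argument for the roots, yields
$$V\le\sum_{\text{families}}D.\tag{4}$$

**Step 4: summation.** For a fixed family put $\Delta=\|u_{t_h}-b\|_k$ and
$$O=\sum_{i=2}^h\|u_{t_i}-u_{t_{i-1}}\|_{(q_{t_{i-1}},k]},\qquad F=\|u_{t_1}-b\|_k+\sum_{i=2}^h\|u_{t_i}-u_{t_{i-1}}\|_{q_{t_{i-1}}}.$$
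Then $D=F+O+\Delta$.

Let $J_1=(q_{t_1},k]$ and $J_i=(q_{t_i},q_{t_{i-1}}]$ for $i\ge2$. These intervals are disjoint, and $F=\sum_i\|u_{t_i}-b\|_{J_i}$. Every change on $J_i$ from $u_{t_i}$ to $u_{t_h}$ along the family is counted in $O$. Hence $F\le\Delta+O$, and so $D\le2(O+\Delta)$.

Put $G=\sum_i\gamma_{t_i}$. Summing (3) over consecutive members of the family gives
$$(1-2a)O\le2G+\rho_{t_h}-\rho_{t_1}+aF,$$
and therefore
$$(1-3a)(O+\Delta)\le2G+\rho_{t_h}-\rho_{t_1}+(1-2a)\Delta.\tag{5}$$

For the children of $s$, (3) gives $(1-2a)\Delta\le2\gamma_s$, because $u_{t_h}=u_s$ on $(0,q_{t_h}]$ and $\rho_{t_h}\le\rho_s$. Moreover, by (2), $\rho_{t_h}-\rho_{t_1}\le\rho_s-\rho_{s+1}\le a\mu_{s+1}$.

For the roots, $\rho_{t_h}-\rho_{t_1}\le1$, and (1) with $l=k$ gives $\Delta\le2/a$.

Now sum (5) over all families and use (2) and (4):
$$\tfrac12(1-3a)V\le4\sum_t\gamma_t+aV+1+\tfrac2a\le5+5aV+\tfrac2a .$$
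Thus $(1-13a)V\le10+4/a$, that is, $V\le228$. ∎

Let $A_i\subset B_i$ be finite-dimensional spaces. Write $H_n$ and $G_n$ for the $\ell_\infty$-sums of the first $n$ spaces $A_i$ and $B_i$, respectively.

**Proposition 2.2.** *Let $S_n:H_n\to C(K)$ be operators with $\|S_n|_{H_k}-S_k\|\le1$ for $k\le n$. They have extensions $\widetilde S_n:G_n\to C(K)$ with $\|\widetilde S_n|_{G_k}-\widetilde S_k\|\le560$ for $k\le n$.*

*Proof.* Take $X_i=A_i^*$, and let $\sigma_i:A_i^*\to B_i^*$ select norm-preserving extensions. For a coherent sequence $x_1,\dots,x_n$, define $y_n=y_n(x_1,\dots,x_n)\in G_n^*$ by
$$y_n(i)=\sigma_i(z_i(i))+\sum_{l=i+1}^n\sigma_i\big(z_l(i)-z_{l-1}(i)\big)+\sigma_i\big(x_n(i)-z_n(i)\big).$$
Then $y_n$ extends $x_n$, and $\|y_n-y_k\|_k\le228+2\cdot26=280$.

We now make this choice continuous. Triangulate each $H_n^*$ by simplices of diameter at most $1/4$, and let $\varphi_d$ be the barycentric coordinate of the vertex $d$. For $\omega\in K$ put $x_n(\omega)=\frac12S_n^*\delta_\omega$ and
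$$\widetilde y_n(\omega)=\sum_{d_1,\dots,d_n}\Big(\prod_{l\le n}\varphi_{d_l}(x_l(\omega))\Big)\,y_n(d_1,\dots,d_n).$$
Only finitely many tuples ever have positive weight, and all of these are coherent. So $\widetilde y_n$ is well defined and continuous. It extends $x_n(\omega)$, and by convexity $\|\widetilde y_n(\omega)-\widetilde y_k(\omega)\|_k\le280$. Set $(\widetilde S_nv)(\omega)=2\langle\widetilde y_n(\omega),v\rangle$. ∎

## 3. The quotient of an injective space by a $C(K)$-space

The following reduction is essentially contained in [6, Section 3].

**Lemma 1.** *Suppose that, for all finite-dimensional $A_i\subset B_i$, every operator $c_0(A_i)\to E$ extends to $c_0(B_i)$. Then $E$ is an $\mathscr{LP}$ space.*

*Proof.* Call a separable space $W$ *good* if every operator $W\to E$ extends to every separable superspace of $W$. Each finite-dimensional space is 2-isomorphic to a subspace of some $\ell_\infty^m$. So the hypothesis implies that operators from $c_0(A_i)$ to $E$ factor through $c_0$. By Sobczyk's theorem, $c_0(A_i)$ is good.

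Let $H_0\subset H\subset c_0$ be as in (F1), and let $T:H\to E$. Extend $T|_{H_0}$ to $T_1:c_0\to E$. Then $T-T_1|_H$ induces an operator on the good space $H/H_0$, which extends to $c_0/H_0$. Composing that extension with the quotient map and adding $T_1$ extends $T$. ∎

*Proof of Theorem 1.* The space $I$ is complemented in some $\ell_\infty(\Gamma)$, so $I/Y$ is complemented in $\ell_\infty(\Gamma)/Y$. We may therefore assume $I=\ell_\infty(\Gamma)$. Let $\pi:I\to I/Y$ be the quotient map, and let $T:c_0(A_i)\to I/Y$ have norm one.

Since $Y$ is an $\mathcal L_\infty$-space, (F2) provides liftings $L_n:H_n\to I$ of $T|_{H_n}$ with $\|L_n\|\le c$. Extend them to $\widetilde L_n:G_n\to I$ with the same bound. Let $L:\bigcup H_n\to I$ be any linear lifting of $T$, not necessarily bounded.

The operators $S_n=L|_{H_n}-L_n$ take values in $Y$ and satisfy $\|S_n|_{H_k}-S_k\|\le2c$. Embed $Y$ in $C(K)$, apply Proposition 2.2, and project back to $Y$. We obtain extensions $\widetilde S_n:G_n\to Y$ with $\|\widetilde S_n|_{G_k}-\widetilde S_k\|\le c'$ for a fixed $c'$.

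For $v\in\bigcup G_k$ the sequence $\widetilde S_nv+\widetilde L_nv$ is bounded. Along a free ultrafilter define
$$Uv=w^*\text{-}\lim_n\big(\widetilde S_nv+\widetilde L_nv\big).$$
The linear map $U$ extends $L$. For $v\in G_k$ we have $\widetilde S_kv\in Y$ and $\|Uv-\widetilde S_kv\|\le(c+c')\|v\|$. Hence $\pi U$ is bounded, and it defines an extension of $T$ to $c_0(B_i)$. Lemma 1 finishes the proof. ∎

**Corollary 1.** *For every compact $K$ and every subspace $H$ of $c_0$, the sequence*
$$0\to\operatorname{Ext}(c_0/H,C(K))\to\operatorname{Ext}(c_0,C(K))\to\operatorname{Ext}(H,C(K))\to0$$
*is exact. In particular, every twisted sum of $C(K)$ and $H$ is the restriction of a twisted sum of $C(K)$ and $c_0$.*

*Proof.* By the long homology sequence, exactness in the middle is automatic, and exactness on the left is the Lindenstrauss–Pełczyński theorem. Every element of $\operatorname{Ext}(H,C(K))$ is the pull-back of $0\to C(K)\to I\to I/C(K)\to0$ along an operator $H\to I/C(K)$. By Theorem 1 this operator extends to $c_0$. ∎

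## 4. On the sharpness of Theorem 1

The examples are built on trees, as are the twisted sums of [5] and the predual of Benyamini and Lindenstrauss [2].

Let $K$ be a finite union of countable rooted trees of finite height. Write $|\sigma|$ for the level of $\sigma$ and $D(\sigma)=\{\tau:\tau\succeq\sigma\}$. The sets $D(\sigma)$ and their complements generate a compact topology. Each neighbourhood of $\sigma$ contains $D(\sigma')$ for all but finitely many immediate successors $\sigma'$ of $\sigma$.

A continuous surjection $\pi:L\to K$ identifies $C(K)$ with a subalgebra of $C(L)$. We use the classical fact that the norm of $[f]$ in $C(L)/C(K)$ is half the largest oscillation of $f$ on a fibre.

For every $r$ there is a subspace $A$ of some $B=\ell_\infty^m$ onto which no projection has norm at most $r$; a 2-isomorphic copy of $\ell_2^n$ with $n$ large will do. The restriction map $Q:B^*\to A^*$ then has no linear right inverse of norm at most $r$.

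### Proof of Theorem 2(a)

Fix $r\in\mathbb N$ and $A\subset B$ as above. There is a finite set $M$ in the unit ball of $A^*$, containing $0$, on which $Q$ has no $r$-Lipschitz right inverse. Otherwise compactness would give such an inverse on the whole ball. Its derivative at a point of differentiability would be a linear right inverse of norm at most $r$ (compare [12]).

Enlarging $M$, we may assume that the least distance $d_0$ between its points is at most $1/r$. Put $c(a,b)=\max(\|a-b\|,d_0)$.

Let $K$ be the tree of finite sequences $\sigma=((a_i,b_i,n_i))_{i\le k}$ in $M\times M\times\mathbb N$, where $\sigma$ has successors exactly when $c(\sigma)=\sum_i c(a_i,b_i)<1$. The height is finite, and $c(\sigma)<3$ for all $\sigma$.

Let $L=K\times\{1,2\}\times M$. For each node $\sigma'=\sigma^\frown(a,b,n)$ and each $m\in M$, declare $(\sigma',1,m)$ an immediate successor of $(\sigma,1,a)$, and $(\sigma',2,m)$ one of $(\sigma,2,b)$. The projection $\pi:L\to K$ is continuous and onto. Put $W=C(L)/C(K)$.

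Define $f_\sigma:L\to A^*$ to equal $m$ on $D(\sigma,s,m)$, and $0$ outside $\pi^{-1}D(\sigma)$. If $\pi x=\pi x'=\tau$, then
$$\sum_\sigma\|f_\sigma(x)-f_\sigma(x')\|\le c(\tau)+2\le5 .$$
So $T(u_\sigma)=[\sum_\sigma\langle f_\sigma,u_\sigma\rangle]$ defines an operator $T:c_0(K,A)\to W$ of norm at most $5/2$.

Let $U:c_0(K,B)\to W$ extend $T$. Lifting $U$ on each copy of $B$ gives continuous maps $g_\sigma:L\to B^*$ with $Qg_\sigma=f_\sigma$ and
$$\sum_\sigma\|g_\sigma(x)-g_\sigma(x')\|\le2\|U\|\qquad\text{whenever }\pi x=\pi x'.$$

Suppose $\sigma$ has successors. The map $a\mapsto g_\sigma(\sigma,1,a)$ is a right inverse of $Q$ on $M$. Hence its values at some $a'\ne b$ are more than $r\|a'-b\|$ apart. Comparing both values with $g_\sigma(\sigma,2,b)$, we find $a\in\{a',b\}$ with
$$\|g_\sigma(\sigma,1,a)-g_\sigma(\sigma,2,b)\|>\tfrac r2\,c(a,b).$$
Let $\sigma'=\sigma^\frown(a,b,n)$ with $n$ large. By continuity, $\|g_\sigma(x)-g_\sigma(x')\|>\frac r2c(a,b)$ whenever $x\succeq(\sigma',1,m)$ and $x'\succeq(\sigma',2,m')$.

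Start at the root and repeat this choice until a terminal node $\tau$ is reached. With $x=(\tau,1,0)$ and $x'=(\tau,2,0)$ we get $2\|U\|>\frac r2c(\tau)\ge\frac r2$.

Denote these objects by $K_r,L_r,W_r,T_r$. Now let $K$ and $L$ be the one-point compactifications of $\bigsqcup K_r$ and $\bigsqcup L_r$. Since $d_0\le1/r$, the heights are unbounded, so $C(K)\simeq C(L)\simeq C(\omega^\omega)$ by (F4). The quotient $C(L)/C(K)\simeq c_0(W_r)$ is an $\mathcal L_\infty$-space by (F2). The $c_0$-sum of the operators $T_r$ is defined on a subspace of $c_0$ and has no bounded extension. ∎

### A construction for parts (b) and (c)

Let $K$ be a single rooted tree as above. Suppose we are given finite sets $P_t$ and contractions $\Phi_{t,t+1}:\ell_\infty(P_t)\to\ell_\infty(P_{t+1})$, with compositions $\Phi_{k,t}$. Let $\mathcal B$ be the space of bounded families $f(\sigma)\in\ell_\infty(P_{|\sigma|})$, $\sigma\in K$.

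For a finite initial subtree $F$, let $E_F$ consist of those $f$ with $f(\tau)=\Phi_{|\sigma|,|\tau|}f(\sigma)$ for every $\tau$, where $\sigma$ is the last node of $F$ below $\tau$. The spaces $E_F$ increase with $F$, and each is isometric to some $\ell_\infty^n$. Hence $E=\overline{\bigcup E_F}$ is a separable Lindenstrauss space. If all $P_t$ are singletons and all $\Phi$ are identities, then $\mathcal B=\ell_\infty(K)$ and $E=C(K)$.

**Lemma 2.** *Let $G$ be finite-dimensional, $\theta>0$, and $y:G\to\mathcal B$ linear with $\operatorname{dist}(yg,E)\le\theta\|g\|$. Given $\sigma$, all but finitely many of its immediate successors $\sigma'$ satisfy*
$$\|(yg)(\tau)-\Phi_{|\sigma|,|\tau|}(yg)(\sigma)\|\le3\theta\|g\|\qquad(g\in G,\ \tau\succeq\sigma').$$

*Proof.* For a unit vector $g$, approximate $yg$ within $5\theta/4$ by an element of some $E_F$ with $\sigma\in F$. This gives the bound $5\theta/2$ for all $\sigma'\notin F$. Now use a sufficiently fine finite net in the unit sphere of $G$. ∎

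### Proof of Theorem 2(b)

Fix $r$ and choose $A\subset B=\ell_\infty^m$ with no projection of norm at most $2r$. Let $M$ be the set of vertices of the unit ball of $A^*$. Let $\mathcal P$ be the finite set of extreme points of the set of probabilities on $M$ with barycentre $0$.

There is $\delta>0$ such that
$$\frac1{|\mathcal P|}\sum_{P\in\mathcal P}\Big\|\int g\,dP-c\Big\|\ge\delta\tag{6}$$
for every $c\in B^*$ and every right inverse $g:M\to B^*$ of $Q$ with $\operatorname{diam}g(M)\le2r$.

Indeed, after translating $g$ and $c$ by an element of $\ker Q$, compactness reduces this to showing that the left side never vanishes. If it vanished, then $Qc=0$, and $g-c$ would have integral $0$ for every probability with barycentre $0$. So $g-c$ would be odd and would respect all linear relations in $M$. It would then extend to a linear right inverse of $Q$. Since $c\in\operatorname{conv}g(M)$, this inverse would have norm at most $2r$, which is impossible.

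**The space.** Fix $n\ge2r/\delta$. We define lists of instructions, called *rounds*, acting on *registers*. A round of depth $0$ is one idle instruction. A round of depth $j+1$ uses $n$ registers $i_1,\dots,i_n$ and $n$ rounds $\Pi_1,\dots,\Pi_n$ of depth $j$, all with distinct registers. It reads
$$\text{open }i_1,\ \Pi_1,\ \text{set }i_1,\ \dots,\ \text{open }i_n,\ \Pi_n,\ \text{set }i_n,\ \text{close }i_1,\dots,i_n,$$
where the closing is a single instruction.

Take a round of depth greater than $4r/\delta$ and number its instructions $1,\dots,N$. Register $i$ is opened, set and closed at times $o(i)<s(i)<e(i)$.

A point of $P_t$ consists of a value $v_i\in M$ for each $i$ with $s(i)\le t<e(i)$, and a measure $P^i\in\mathcal P$ for each $i$ with $e(i)\le t$. At a setting instruction, $\Phi$ adds a dummy variable $v_i$. At a closing instruction, it integrates each closed variable $v_i$ against $P^i$. Otherwise it is the identity. With $K=\mathbb N^{\le N}$ this defines $E\subset\mathcal B$.

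**The operator.** Let $K'$ be the set of nodes whose level is an opening time. For $|\sigma|=o(i)$ and $u\in A$, define $F_\sigma u\in\mathcal B$ by
$$(F_\sigma u)(\tau)=\langle v_i,u\rangle\quad\text{if }\tau\succeq\sigma\text{ and }s(i)\le|\tau|<e(i),$$
and $0$ otherwise. We claim that $T(u_\sigma)=[\sum F_\sigma u_\sigma]$ defines a contraction $T:c_0(K',A)\to\mathcal B/E$.

Take a finite initial subtree $F$ containing the support of $(u_\sigma)$. Compare the sum with the element of $E_F$ that agrees with it on $F$. Suppose the last node of $F$ below $\tau$ has level $k$. Since the measures have barycentre $0$, only registers with $o(i)\le k<s(i)\le|\tau|<e(i)$ contribute to the difference at $\tau$. There is at most one such register, because the registers with $o(i)\le k<s(i)$ lie in nested rounds, and an inner one is closed before an outer one is set. This proves the claim.

**The lower bound.** Suppose $T$ has an extension to $c_0(K',B)$ of norm at most $r/3$. Lift it linearly on finitely supported vectors, so that the lifting extends the maps $F_\sigma$. By Lemma 2, choose a branch $\sigma_0\prec\dots\prec\sigma_N$, using at $\sigma_k$ the sum of the copies of $B$ indexed by nodes $\preceq\sigma_k$.

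Evaluating at $\sigma_t$ the lifting of the copy indexed by $\sigma_{o(i)}$ gives functions $y_t(i):P_t\to B^*$ for $o(i)\le t$. They satisfy $Qy_t(i)=v_i$ when $s(i)\le t<e(i)$, and pointwise
$$\sum_{o(i)\le k}\|y_t(i)-\Phi_{k,t}y_k(i)\|\le r\qquad(k\le t).\tag{7}$$

Put $\bar y_t=\Phi_{t,N}y_t$, and give $P_N=\prod_i\mathcal P$ the uniform probability. For a round $\Pi$ define the random variable
$$R(\Pi)=\min_w\max_{t\in\Pi}\sum_{i\in\Pi,\ o(i)\le t}\|\bar y_t(i)-w(i)\|,$$
where $i\in\Pi$ includes the registers of its subrounds. Taking $w=\bar y_N$ in (7) gives $R(\Pi)\le r$. We show by induction that $\mathbb E R(\Pi)\ge j\delta/4$ at depth $j$, which is a contradiction.

Let $\Pi$ have depth $j+1$, and let $w$ attain $R(\Pi)$. For each $b\le n$, choose $c_b$ minimizing
$$\psi_b(c)=\max_{t\in\Pi_b}\Big(\|\bar y_t(i_b)-c(i_b)\|+\sum_{i\in\Pi_b,\ o(i)\le t}\|\bar y_t(i)-c(i)\|\Big).$$
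All times in $\Pi_b$ precede $s(i_b)$, so $c_b$ can be chosen independent of the variable $P^{i_b}$. We have $\psi_b(c_b)\le\psi_b(w)\le R(\Pi)$. Using $(w+c_b)/2$ as a centre for $\Pi_b$ gives
$$R(\Pi_b)+\tfrac12\|w(i_b)-c_b(i_b)\|\le R(\Pi).$$
At time $t=s(i_n)$ we also have $\sum_b\|\bar y_t(i_b)-w(i_b)\|\le r$. Hence
$$R(\Pi)\ge\frac1n\sum_b\Big(R(\Pi_b)+\tfrac12\|\bar y_t(i_b)-c_b(i_b)\|\Big)-\frac r{2n}.$$

Fix all variables except $P^{i_b}$. Then $\bar y_t(i_b)=\int g\,dP^{i_b}$, where $g$ is a right inverse of $Q$ on $M$. By (7) with $k=s(i_b)-1$, its range has diameter at most $2r$. So (6) yields
$$\mathbb E R(\Pi)\ge j\delta/4+\delta/2-\delta/4,$$
completing the induction.

Thus every extension of $T$ has norm greater than $r/3$. The $c_0$-sum over $r$ of the spaces $E$, inside the $\ell_\infty$-sum of the spaces $\mathcal B$, is the required subspace of $\ell_\infty$. ∎

### Proof of Theorem 2(c)

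Fix $r\in\mathbb N$. By Ramsey's theorem, choose $N$ so that every 2-colouring of the triples of $\{0,\dots,N\}$ has a homogeneous set of size $r+2$.

Let $K=(\{1,\dots,Nr\}\times\mathbb N)^{\le N}$, and let $w(\sigma)$ be the word formed by the first entries of $\sigma$. Define the compact space
$$L=\big\{(\sigma,\alpha)\in K\times\{0,\dots,Nr\}^N:\ \alpha\text{ begins with }w(\sigma)\big\}.$$
The projection $L\to K$ has the section $s(\sigma)=(\sigma,w(\sigma)0\dots0)$. The map $f\mapsto f\circ s$ induces a contraction
$$J:C(L)/C(K)\to\ell_\infty(K)/C(K).$$

**Claim.** *If $J=UV$ is a factorization through a space $C(S)$, then $\|U\|\|V\|\ge r/12$.*

Suppose instead that $\|V\|=1$ and $\|U\|\le\theta<r/12$, with $\theta>0$. For a word $w$, let $f_{\sigma,w}$ be the indicator of the set of $(\tau,\alpha)\in L$ such that $\tau\succeq\sigma$ and $\alpha$ begins with $w$. Put $h_{\sigma,w}=V[f_{\sigma,w}]$. For indicators $f_i$ of disjoint clopen sets we have, pointwise on $S$,
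$$\sum_i|V[f_i]|\le1.\tag{8}$$

Let $y:C(S)\to\ell_\infty(K)$ be a linear lifting of $U$. Let $G_\sigma$ be the finite-dimensional space spanned by the functions $h_{\tau,w}$ and the pointwise medians $\operatorname{med}(0,h_{\tau,w},h_{\tau,w'})$, for $\tau\preceq\sigma$.

We choose a branch $\sigma_0\prec\dots\prec\sigma_N$ and measures $\nu_{m,j}$ on $S$, for $m\le j$, such that $\|\nu_{m,j}\|<r/4$ and
$$\nu_{m,j}(g)=(yg)(\sigma_j)-(yg)(\sigma_m)\qquad(g\in G_{\sigma_m}).$$
Given $\sigma_k$ and the measures $\nu_{m,k}$, use (8) to choose a letter $a\ne0$ with
$$\sum_{m\le k}\int|h_{\sigma_m,w(\sigma_k)a}|\,d|\nu_{m,k}|\le\tfrac14.\tag{9}$$
Put $\sigma_{k+1}=\sigma_k^\frown(a,n)$, with $n$ so large that two conditions hold. First, Lemma 2 applies to $G_{\sigma_k}$. Second, each of the continuous functions $yh_{\sigma_k,w}-f_{\sigma_k,w}\circ s$ stays within $1/4$ of its value at $\sigma_k$ on $D(\sigma_{k+1})$. The Hahn–Banach theorem then provides the measures $\nu_{m,k+1}$.

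Write $e_{m,n}=h_{\sigma_m,w(\sigma_n)}$ for $m<n$. The function $f_{\sigma_m,w(\sigma_n)}\circ s$ equals $0$ at $\sigma_m$ and $1$ at $\sigma_N$. Hence $\nu_{m,N}(e_{m,n})\ge3/4$.

For increasing indices, (8) gives
$$\sum_i|e_{m,n_i}-e_{m,n_{i+1}}|\le1,\qquad\sum_i|e_{m_i,m_{i+1}}|\le1.\tag{10}$$
For the second inequality, subtract from $f_{\sigma_{m_i},w(\sigma_{m_{i+1}})}$ the indicator of $D(\sigma_{m_{i+1}})$, which belongs to $C(K)$. The differences are indicators of disjoint sets.

Call a triple $m<m'<n$ *bad* if $\int|e_{m,m'}-e_{m,n}|\,d|\nu_{m,N}|>1/4$. By (10), no set of $r+2$ indices has all its triples bad. So there are $m_1<\dots<m_{r+1}<n$ with no bad triple. Put $k=n-1$ and
$$\phi_i=\operatorname{med}(0,e_{m_i,m_{i+1}},e_{m_i,n})\in G_{\sigma_{m_i}}\qquad(i\le r).$$
Pointwise we have
$$|\phi_i|\le\min\big(|e_{m_i,m_{i+1}}|,|e_{m_i,n}|\big),\qquad|\phi_i-e_{m_i,n}|\le|e_{m_i,m_{i+1}}-e_{m_i,n}|.$$
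Therefore $\nu_{m_i,N}(\phi_i)\ge1/2$, while $|\nu_{m_i,k}(\phi_i)|\le1/4$ by (9).

By (10), $\phi=\sum\phi_i\in G_{\sigma_k}$ has norm at most $1$. Yet
$$\nu_{k,N}(\phi)=\sum_i(\nu_{m_i,N}-\nu_{m_i,k})(\phi_i)\ge r/4 .$$
This contradiction proves the Claim.

Let $Y_0=c_0(C(K_r))$ and $I_0=\ell_\infty(\bigsqcup K_r)$. By (F4), $Y_0\simeq C(\omega^\omega)$. The $c_0$-sum of the operators $J_r$ is an operator $J$ from a separable space into $I_0/Y_0$ that factors through no $C(S)$.

Choose $i:Y_0\to Y$ and $p:Y\to Y_0$ with $pi=\mathrm{id}$. Extend them to operators $I_0\to I$ and $I\to I_0$, and let $\alpha:I_0/Y_0\to I/Y$ and $\beta:I/Y\to I_0/Y_0$ be the induced maps. Then $\beta\alpha-\mathrm{id}$ factors through $I_0$, which is a $C(S)$-space. Hence $\alpha J$ factors through no $C(S)$.

So $I/Y$ is not isomorphic to a complemented subspace of a $C(S)$. It is not separably injective either, since otherwise $\alpha J$ would extend to a copy of $C[0,1]$ containing its domain. ∎

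**Corollary 2.** *For $K$ compact metrizable, $\ell_\infty/C(K)$ is always an $\mathscr{LP}$ space. It is separably injective if and only if $K$ has finite height. Moreover, some subspace $X$ of $\ell_1$ satisfies $\operatorname{Ext}(X,C[0,1])\ne0$.*

*Proof.* If $K$ has finite height, $C(K)$ is separably injective [1], and (F3) applies. Otherwise $C(K)$ contains a complemented copy of $C(\omega^\omega)$, and Theorem 2(c) applies.

In particular, $\operatorname{Ext}(Z,\ell_\infty/C[0,1])\ne0$ for some separable $Z$. This space equals $\operatorname{Ext}^2(Z,C[0,1])=\operatorname{Ext}(X,C[0,1])$, where $X$ is the kernel of a quotient map $\ell_1\to Z$ [4, Section 3]. ∎

## 5. The nonseparable case and some open questions

The answer to Problem 3 is negative, even for separably injective ranges.

**Proposition 5.1.** *There are a separably injective space $E$, a subspace $H$ of $c_0(\aleph_1)$ and an operator $H\to E$ with no extension to $c_0(\aleph_1)$.*

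*Proof.* Choose $A_n\subset B_n=\ell_\infty^{m(n)}$ with no projection of norm at most $n$. Let $X=c_0(\aleph_1)$ be the $c_0$-sum of $\aleph_1$ copies of each $B_n$, and let $H$ be the corresponding sum of the $A_n$.

The quotient $X/H$ embeds in $c_0(\aleph_1)$, which embeds in $\ell_\infty/c_0$ by means of an almost disjoint family. So there is an operator $\Psi:X\to\ell_\infty/c_0$ with kernel $H$. The pull-back
$$E=\{(f,x)\in\ell_\infty\oplus X:\ f+c_0=\Psi x\}$$
is a twisted sum of $c_0$ and $X$. By (F3) it is separably injective.

Suppose $(U_1,U_2):X\to E$ extends the operator $h\mapsto(0,h)$. The operator $U_1:X\to\ell_\infty$ depends on countably many coordinates, so it vanishes on some copy of each $B_n$. On that copy $\Psi U_2=0$, so $U_2$ maps it into $H$. Composing with the coordinate projection gives a projection $B_n\to A_n$ of norm at most $\|U_2\|$. This is impossible for large $n$. ∎

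We do not know the answers to the following questions.

**Question 1.** Is $\operatorname{Ext}^2(c_0,C[0,1])=0$? By Corollary 1, this would imply $\operatorname{Ext}^2(Z,C[0,1])=0$ for every quotient $Z$ of $c_0$.

**Question 2.** Is $\ell_\infty/C[0,1]$ isomorphic to a Lindenstrauss space?

## References

1. A. Avilés, F. Cabello Sánchez, J. M. F. Castillo, M. González, Y. Moreno, *On separably injective Banach spaces*, Adv. Math. 234 (2013), 192–216.
2. Y. Benyamini, J. Lindenstrauss, *A predual of $\ell_1$ which is not isomorphic to a $C(K)$ space*, Israel J. Math. 13 (1972).
3. C. Bessaga, A. Pełczyński, *Spaces of continuous functions IV*, Studia Math. 19 (1960), 53–62.
4. F. Cabello Sánchez, J. M. F. Castillo, R. García, *Homological dimensions of Banach spaces*, arXiv:1908.06526.
5. F. Cabello Sánchez, J. M. F. Castillo, N. J. Kalton, D. T. Yost, *Twisted sums with $C(K)$ spaces*, Trans. Amer. Math. Soc. 355 (2003), 4523–4541.
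6. J. M. F. Castillo, Y. Moreno, J. Suárez, *On Lindenstrauss–Pełczyński spaces*, Studia Math. 174 (2006).
7. J. M. F. Castillo, Y. Moreno, J. Suárez, *The structure of Lindenstrauss–Pełczyński spaces*, Studia Math. 194 (2009), 105–115.
8. J. Friedman, N. Linial, *On convex body chasing*, Discrete Comput. Geom. 9 (1993), 293–321.
9. W. B. Johnson, M. Zippin, *Subspaces and quotient spaces of $(\sum G_n)_{\ell_p}$ and $(\sum G_n)_{c_0}$*, Israel J. Math. 17 (1974), 50–55.
10. W. B. Johnson, M. Zippin, *Extension of operators from subspaces of $c_0(\Gamma)$ into $C(K)$ spaces*, Proc. Amer. Math. Soc. 107 (1989), 751–754.
11. N. J. Kalton, *Locally complemented subspaces and $\mathcal L_p$-spaces for $0<p<1$*, Math. Nachr. 115 (1984), 71–97.
12. J. Lindenstrauss, *On nonlinear projections in Banach spaces*, Michigan Math. J. 11 (1964), 263–287.
13. J. Lindenstrauss, A. Pełczyński, *Contributions to the theory of the classical Banach spaces*, J. Funct. Anal. 8 (1971), 225–249.
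14. J. Lindenstrauss, H. P. Rosenthal, *The $\mathcal L_p$ spaces*, Israel J. Math. 7 (1969), 325–349.
15. J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces I*, Springer, 1977.
16. M. Zippin, *The separable extension problem*, Israel J. Math. 26 (1977), 372–387.
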